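\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newtheorem*{mainthm*}{Main Theorem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\Crit}{Crit}

\title{Robust bifurcations around the elementary Desboves family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every elementary Desboves map is an interior point of the bifurcation locus in the space of all degree $4$ endomorphisms of $\P^2(\C)$. This answers a question of Bianchi and Taflin. For all $k,d\geq2$ we also construct an open set of bifurcating endomorphisms of $\P^k(\C)$ of degree $d$ on which the Julia set varies continuously.
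\end{abstract}

\maketitle

\section{Introduction and results}

For rational maps, stability is dense, and it is equivalent to the continuity of the Julia set \cite{Ly,MSS}. Berteloot, Bianchi and Dupont \cite{BBD} built a theory of stability for the space $\Hc_d(\P^k)$ of endomorphisms of degree $d$; see \cite{BJX} for its present state. It concerns the support $J_k$ of the equilibrium measure. The \emph{bifurcation locus} $\Bif$ is the support of $dd^cL$, where $L$ is the sum of the Lyapunov exponents of this measure.

Bianchi and Taflin \cite{BT} showed that both one-dimensional facts fail along the \emph{elementary Desboves family} of \cite{BD,BDM},
\[
f_\lam=[-x(x^3+2z^3):y(z^3-x^3+\lam(x^3+y^3+z^3)):z(2x^3+z^3)],\qquad\lam\in\C^*.
\]
Inside this curve of parameters the Julia set is continuous and every point bifurcates. They asked whether these bifurcations are robust.

Open subsets of $\Bif$ have since been found for all $k,d\geq2$ by Dujardin \cite{Du1}. Taflin \cite{Ta} showed that such sets accumulate on all bifurcating polynomial product maps, and Biebler \cite{Bi} that they accumulate on Latt\`es maps of $\P^2$ of large degree. Gauthier, Taflin and Vigny \cite{GTV} found open sets in the support of the bifurcation measure. These constructions start with a well-chosen perturbation, and so place the given map in the closure of the interior of $\Bif$. We deal with \emph{all} perturbations of the given map.

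\begin{mainthm*}
For every $\lam\in\C^*$:
\begin{enumerate}
\item the large and small Julia sets $J_1,J_2$, as functions on $\Hc_4(\P^2)$, are continuous at $f_\lam$ for the Hausdorff topology;
\item a whole neighbourhood of $f_\lam$ in $\Hc_4(\P^2)$ is contained in $\Bif$.
\end{enumerate}
\end{mainthm*}

The substance is in (2), which is a case of a criterion valid in every degree. Write points of $\P^2$ as $[v:y]$ with $v\in\C^2$, and set $\rho_0:=[0:1]$.

\begin{teo}\label{teo_general}
Let $f_0=[F_0(v):Q_0(v,y)]\in\Hc_d(\P^2)$, $d\geq2$, where $F_0$ induces a Latt\`es map $g$ of $\P^1$. Assume that a component of multiplicity one of the curve $\{\partial_yQ_0=0\}$ meets the basin of the superattracting point $\rho_0$. Then $f_0$ is an interior point of $\Bif$ in $\Hc_d(\P^2)$.
\end{teo}

The continuity in (1) does not extend to any neighbourhood of $f_\lam$ (Remark \ref{rem_disc}). Elsewhere in parameter space, both properties do hold on an open set.

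\begin{teo}\label{teo_open}
For all $k,d\geq2$ there is a non-empty open subset of $\Hc_d(\P^k)$ which is contained in $\Bif$ and on which $J_k$ depends continuously on the map.
\end{teo}

We do not address the question whether $\Bif$ is the closure of its interior \cite[Question 2.10]{Du2}.

As in \cite{Du1}, we make the postcritical set meet a hyperbolic repeller. The postcritical discs that we follow become almost tangent to the pencil of lines through $\rho_0$, and after perturbation they may fall into attracting regions near the critical lines. We steer them away by the strategy of Schmidt's game \cite{Sc}, in the form of \cite{Mc}. The main difficulty is to have enough moves at every scale, uniformly over all perturbations. We obtain them from a compact recurrent set of configurations, an idea that goes back to \cite{MY}, and from a dynamical analogue of Hadamard's gap theorem.

Section \ref{s_maps} describes the maps, deduces the Main Theorem from Theorem \ref{teo_general}, and states the steering result (Theorem \ref{teo_steer}). Theorems \ref{teo_general} and \ref{teo_open} are proved in Sections \ref{s_bif} and \ref{s_open}. The appendix contains the proof of Theorem \ref{teo_steer}.

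\section{Elementary maps over a Latt\`es map}\label{s_maps}

Let $f_0$ be as in Theorem \ref{teo_general}. For a unit vector $v\in\C^2$ put
\[
\tau v:=F_0(v)/\|F_0(v)\|,\qquad p_v(y):=Q_0(v,y)/\|F_0(v)\|,
\]
so that $f_0[v:y]=[\tau v:p_v(y)]$. We write $p_v^n$, or $p^n$, for $p_{\tau^{n-1}v}\circ\dots\circ p_v$. The function $G_v:=\lim d^{-n}\log^+|p_v^n|$ is continuous in $(v,y)$, and $G_v-\log^+|y|$ is uniformly bounded. The probability measure $\mu_v:=dd^cG_v$ depends continuously on $v$, has no atoms, and satisfies $(p_v)_*\mu_v=\mu_{\tau v}$. Its support $J_v$ is the boundary of $K_v:=\{G_v=0\}$, and $p_v^{-1}(J_{\tau v})=J_v$.

The union $K$ of the $K_v$ is the complement of the basin of $\rho_0$. By \cite[Corollary 1.2]{DT}, the equilibrium measure of $f_0$ is the average of the $\mu_v$ against that of $g$. Hence every $J_v$ lies in $J_2(f_0)$.

The $\mu_v$ have uniformly bounded potentials, so the two-constants theorem applies uniformly. Given discs $O'\Subset O$ and $c>0$, there is $\beta>0$ such that
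\begin{equation}\label{eq_two}
\sup_{O'}|h|\leq\sup_E|h|^\beta\quad\text{if }h\colon O\to\D\text{ is holomorphic},\ E\subset O',\ \mu_v(E)\geq c.
\end{equation}

\begin{proof}[Proof of the Main Theorem, assuming Theorem \ref{teo_general}]
Take $v=(x,z)$. By \cite[\S2]{BT}, the base map of $f_\lam$ is Latt\`es and $J_2(f_\lam)=K$. The set $J_2$ is lower semicontinuous \cite{DS}, and compact subsets of the basin of $\rho_0$ remain in the Fatou set after perturbation. Since $J_2\subset J_1$, this gives (1).

The polynomial $\partial_yQ_0=4\lam y^3+(\lam-1)x^3+(\lam+1)z^3$ has no repeated factor. On the invariant line $\{[1:y:-1]\}$ the map is $y\mapsto\lam y^4-2y$. In the variable $s=\lam y^3$ it becomes $s\mapsto s(s-2)^3$, and $\partial_yQ_0$ vanishes at $s=1/2$. The image of $1/2$ is $-27/16$, whose image has modulus greater than $3$ and therefore escapes. So Theorem \ref{teo_general} applies.
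\end{proof}

\begin{remark}\label{rem_disc}
The small Julia set of $[F:Q_0]$ projects onto the Julia set of the rational map induced by $F$. If $J_2$ were continuous near $f_\lam$, the Latt\`es map $g$ would be stable among rational maps of degree $4$. It is not, because Latt\`es maps form a set with empty interior on which the Lyapunov exponent attains its minimum.
\end{remark}

\subsection*{Graphs and branches}
Write $g\circ\Theta=\Theta\circ A$, where $\Theta\colon\T\to\P^1$ is a finite map from a flat torus and $A$ is affine with linear part $\alpha$. Set $m:=|\alpha|=\sqrt d$. Let $S\subset\T$ be the union of $A^{-1}(\Crit\Theta)$ and of the sets $\Theta^{-1}\{g^i=g^j\}$ for $0\leq i<j<2d$. It is finite and $A(S)\subset S$. Thus
\begin{equation}\label{eq_lattice}
\text{the sets }A^{-n}S\text{ are increasing and }cm^{-n}\text{-separated, for some }c>0.
\end{equation}

We lift $f_0$ to the pull-back $\Lc\to\T$ of the line bundle $\P^2\setminus\{\rho_0\}\to\P^1$. A pair $\omega=(a,v)$ with $\|v\|=1$ and $[v]=\Theta(a)$ defines a chart $(u,y)\mapsto[s_\omega(u):y]$ of $\Lc$. Here $s_\omega(u)$ is the lift of $\Theta(a+u)$ with $\langle s_\omega(u),v\rangle=1$. Put $\omega_j:=(A^ja,\tau^jv)$. From the chart $\omega$ to the chart $\omega_1$, the map $f_0$ reads $(u,y)\mapsto(\alpha u,p_v(y)+O(u))$.

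Fix a continuous $\chi\colon\C\to[0,1]$ which is positive exactly on $\D$. By compactness we can fix $r,c_0>0$ with the following property. For each $v$ there are five points $b$, at mutual distance greater than $12r$, with
\[
\int\chi((y-b)/r)\,d\mu_v(y)>2c_0.
\]
A pair $(v,b)$ is \emph{strictly admissible} if this inequality holds, and \emph{admissible} if the integral is at least $c_0$. Admissible pairs form a compact set. We write $B$ for the disc $D(b,r)$ and $jB$ for $D(b,jr)$. We fix an escape radius $R$ for the $p_v$ such that $D(0,R)$ contains $K_v$ and all these discs $6B$.

A \emph{graph} $D=(\omega,b,\psi)$ is a curve $\{u=\psi(y),\ y\in3B\}$ in the chart $\omega$, with $(v,b)$ admissible, $\psi$ holomorphic and $\psi(b)=0$. Its \emph{slope} is $\|\psi\|:=\sup_{3B}|\psi'|$.

A \emph{branch} of length $N$ at $(v,b)$ is an inverse branch $\vp$ of $p_v^N$, defined near $\overline{5B'}$ for a strictly admissible pair $(\tau^Nv,b')$, such that
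\[
\vp(\overline{5B'})\subset B,\qquad|\vp'|<\tfrac18m^{-3N/2}.
\]
Branches can be composed, and they persist when $(v,b)$ varies slightly.

\begin{lemma}\label{lemma_islands}
Let $\iota\colon\D\to\Lc$ be a holomorphic disc meeting both $K$ and its complement. For infinitely many $N$ there are a chart $\omega'$, a strictly admissible pair $(v',b')$ and a map $\vp$ from a neighbourhood of $\overline{5B'}$ to $\D$ such that $|\vp'|=O(d^{-N})$ and $f_0^N\circ\iota\circ\vp(y)=(\psi(y),y)$, with $\psi(b')=0$.
\end{lemma}

\begin{proof}
We first find a large derivative, in the spirit of \cite{CH}. Let $h_N$ be the function $\log(|y|/\|v\|)$ composed with $\iota_N:=f_0^N\circ\iota$. It is superharmonic where it is finite. Choose $\zeta_0\in\iota^{-1}(K)$ and $\zeta_1\notin\iota^{-1}(K)$ with $D(\zeta_1,|\zeta_1-\zeta_0|)\Subset\D$. For large $N$ we have $h_N\geq cd^N$ on a fixed closed disc around $\zeta_1$. Enlarge this disc until it first touches $\{h_N\leq\log R\}$. Comparison with a harmonic function on the resulting annulus gives $|\nabla h_N|\geq c'd^N$ at the contact point. So $\|\iota_N'\|\geq c''d^N$ there, in the $\P^1$-bundle compactifying $\Lc$.

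By the Brody--Zalcman lemma, rescalings of the $\iota_N$ by factors $O(d^{-N})$ converge along a subsequence to a non-constant entire curve. The projection of $\iota_N$ to $\T$ has derivative $O(m^N)=o(d^N)$, so this curve lies in a fibre. By Hurwitz's theorem it is an entire function. The Ahlfors five islands theorem \cite{Be} says that, given five discs with disjoint closures, a non-constant meromorphic function maps some domain biholomorphically onto one of them. Apply it to the five discs $6B'$ of this fibre. The island persists for large $N$, and we recentre the chart.
\end{proof}

Apply the lemma to discs in a fibre. For every open set $O\subset B$ meeting $J_v$, we get a branch with image in $O$. By compactness there is $N_0$ such that each admissible pair has two branches of length at most $N_0$ whose images are at distance at least $1/N_0$. Branches of length at most $N_0$ are called \emph{short}.

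\begin{lemma}\label{lemma_start}
There is $\eta_1>0$ for which there exist graphs $D$ of arbitrarily small slope with the following properties:
\begin{enumerate}
\item $\psi$ is defined and univalent on $4B$;
\item $D$ is a univalent image, under an iterate of $f_0$, of a disc along which the Jacobian of $f_0$ vanishes to first order;
\item $D$ has a point whose projection $a_*\in\T$ satisfies $\dist(A^na_*,S)\geq\eta_1$ for all $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'$ be the component given in Theorem \ref{teo_general}. It avoids $\rho_0$. The Green current induces on $C'$ a non-zero measure without atoms carried by $K$, so $K\cap C'$ is infinite. As $C'\not\subset K$, the boundary of $K\cap C'$ in $C'$ is infinite too. We can therefore find a disc in $C'$ that meets this boundary, along which the Jacobian vanishes simply, and on which $u$ is a coordinate. Lemma \ref{lemma_islands} gives a graph of arbitrarily small slope satisfying (1) and (2).

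The two short branches persist for graphs of small slope. Each such graph thus has two children satisfying (1) and (2), with at most half its slope. We obtain a binary tree. To a node associate its \emph{shadow}, the set of values of $u$ in the initial disc that correspond to $y\in2B$. Shadows are nested and their diameters tend to $0$. By Koebe's theorem there is $c>0$ such that, for a shadow of diameter $l$, the shadows of the children have diameter at least $cl$ and are at distance at least $cl$.

For such a shadow, let $n$ be maximal such that $A^{-n}S$ is $10l$-separated. At most one point of $A^{-n}S$ lies within $l$ of the shadow. Hence one child is at distance at least $cl/2$ from $A^{-n}S$, and we choose it. The successive values of $n$ have bounded gaps. By \eqref{eq_lattice}, the limit point is at distance at least $\eta_1m^{-n}$ from $A^{-n}S$ for every $n$, for some $\eta_1>0$. The nodes along the chosen path satisfy (3).
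\end{proof}

\subsection*{The linear model}
After a conjugacy close to the identity, any map near $f_0$ fixes $\rho_0$. It then has the form
\begin{equation}\label{eq_slice}
f=\Big[F(v)+\sum_{i=1}^{d-1}y^iF_i(v):Q(v,y)\Big].
\end{equation}
The absence of a term $y^d$ in the first entry is essential. Let $\delta$ be the distance from $f$ to $f_0$, and let $\eps:=\max\|F_i\|$. Put
\[
\xi(v,y):=\det\Big(F_0(v),\sum_iy^iF_i(v)\Big),\qquad
\vartheta(\omega):=\|F_0(v)\|^2\det(\tau v,s_{\omega_1}'(0)).
\]
To first order, the terms $F_i$ shift the base coordinate of $f(0,y)$ by $\xi(v,y)/\vartheta(\omega)$. The number $|\vartheta(\omega)|$ is comparable to $|\Theta'(Aa)|$. The norm of $\xi$ is comparable to $\eps$, since the components of $F_0$ are coprime and $\deg F_i<d$.

Let $\eta>0$ be small, and let $T=T(\eta)$ be the integer defined below. A graph is \emph{regular} if $\dist(A^ja,S)\geq\eta/2$ for $0\leq j\leq2T$. Its \emph{noise} is the sequence of polynomials
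\[
\xi_j:=\alpha^{-j-1}\xi(\tau^jv,\cdot)/\vartheta(\omega_j)\quad(j<2T),\qquad\xi_j:=0\quad(j\geq2T).
\]
We measure them by their largest coefficient. There is an integer $q$, depending only on $f_0$, such that for small $\eta$
\begin{equation}\label{eq_noise}
\|\xi_j\|\leq\eta^{-q}m^{-j}\eps,\qquad\max_{j<2d}\|\xi_j\|\geq\eta^q\eps.
\end{equation}
The first bound holds because $\Crit\Theta\subset S$. For the second, the definition of $S$ shows that the $2d$ points $\Theta(A^ja)$, $j<2d$, are separated by a fixed power of $\eta$. The coefficients of $\xi$ have degree less than $2d$ in $v$, so Lagrange interpolation applies. We set
\[
T:=\lceil(8q+4)\log_m(1/\eta)\rceil,\qquad\gamma:=m^{1/(40q+20)}.
\]
Then
\begin{equation}\label{eq_tail}
\gamma^j\|\xi_j\|\leq\eta^{q+1}\eps\ \text{ for }j\geq T/2,\qquad\gamma^{T/2}\leq\gamma\,\eta^{-1/10}.
\end{equation}

A \emph{configuration} $X=(v,b,\psi,(\xi_j))$ consists of an admissible pair, a holomorphic function $\psi$ on $3B$ with $\psi(b)=0$, and any sequence of polynomials in the span of $y,\dots,y^{d-1}$, such that the \emph{size}
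\[
\sigma(X):=\max\Big(\|\psi\|,\ \sup_j\gamma^j\|\xi_j\|\Big)
\]
is finite. A regular graph, together with $f$, defines a configuration. Put
\[
\theta_N:=\psi+\sum_{j<N}\xi_j\circ p^j\ \text{ on }3B,\qquad Z:=\lim_N\theta_N\ \text{ on }K_v\cap3B,
\]
and define the \emph{spread}
\[
V(X):=\iint|Z(y)-Z(y')|\,\chi\Big(\frac{y-b}{3r}\Big)\chi\Big(\frac{y'-b}{3r}\Big)\,d\mu_v(y)\,d\mu_v(y').
\]
It vanishes exactly when $Z$ is constant on $J_v\cap3B$. The configurations with $\sigma\leq1$ form a compact space, for uniform convergence of $\psi$ and termwise convergence of the noise. On this space $V$ is continuous and $\sigma$ is lower semicontinuous.

A branch $\vp$ of length $N$ defines a \emph{displacement} $z^\vp:=\theta_N(\vp(b'))$ and a \emph{descendant}
\[
X^\vp:=(\tau^Nv,b',\psi^\vp,(\xi_{N+j})_j),\qquad\psi^\vp:=\theta_N\circ\vp-z^\vp.
\]
Displacements add up under composition. There is a constant $C_1\geq1$ such that $|z^\vp|\leq C_1\sigma(X)/3$ for every branch.

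\begin{teo}\label{teo_steer}
Fix a sufficiently small $c_*>0$. The following holds for all small $\eta$. Let $X$ be the configuration of a regular graph, with $\eps>0$, with size $\sigma$, and with $V(X)\geq c_*\sigma$. Then there are $\theta\geq\eta^{1/5}$ and three branches of length at most $T$ whose displacements $z_i$ and descendants $X_i$ satisfy
\[
|z_i-z_j|\geq\theta\sigma\ \ (i\neq j),\qquad
\eta^{1/5}\sigma\leq\sigma(X_i)\leq\frac{\theta\sigma}{100C_1},\qquad
V(X_i)\geq2c_*\sigma(X_i).
\]
\end{teo}

\section{Postcritical intersections and bifurcations}\label{s_bif}

We detect bifurcations with a variant of the Misiurewicz criteria of \cite{BBD,Du1}. Its proof is the large scale argument of \cite{AGMV}.

\begin{lemma}\label{lemma_criterion}
Let $(f_s)_{s\in\D}$ be a holomorphic family in $\Hc_d(\P^k)$, and let $W$ be an open set meeting $J_k$ for $s=0$. Let $h_{n,s}$ be inverse branches on $W$ of iterates of $f_s$, holomorphic in $s$, which converge uniformly on $\D\times W$ to a map $x(s)$. Let $H$ be holomorphic near the graph of $x$, with zero set contained in an iterated image of the critical set of the family. If $H(s,x(s))$ has an isolated zero at $s=0$, then $0$ is a bifurcation parameter.
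\end{lemma}

\begin{proof}
Let $\mathcal T$ be the Green current of the family and $\mathcal C$ its critical set. By \cite{BB}, $dd^cL$ is the push-forward to $\D$ of $\mathcal T^k\wedge[\mathcal C]$. Suppose that $L$ is harmonic near $0$. After shrinking $\D$, the invariance of $\mathcal T$ shows that $\mathcal T^k$ has zero intersection with every iterated image of $\mathcal C$. In particular
\[
\mathcal T^k\wedge dd^c\log|H(s,h_{n,s}(\cdot))|=0
\]
on $\D\times W$. As $\mathcal T$ has continuous potentials, we can let $n\to\infty$. We get $\mathcal T^k\wedge[\{0\}\times W]=0$, which contradicts the assumption on $W$.
\end{proof}

We now fix the constants. By compactness of normalized univalent functions, we can choose $c_*$ in Theorem \ref{teo_steer} so that $V\geq2c_*\sigma$ whenever the noise is zero and $\psi$ is univalent on $4B$. We then choose, in this order and each sufficiently small, a number $\eta\ll\eta_1^2$, numbers $\rho<\eta$ and $t$, a graph $D_0$ of slope at most $t/2$ given by Lemma \ref{lemma_start}, and a number $\delta_0\ll t$. The constants in $O_\eta(\cdot)$ depend only on $f_0$ and $\eta$.

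Let $U$ be the ball $\{\delta<\delta_0\}$ in the space of maps \eqref{eq_slice}. Over $\{\dist(\cdot,S)>\eta/4\}$, any $f\in U$ lifts to the part $\{|y|<2R\}$ of $\Lc$. The rational map induced by $F$ lifts there to a map $A_f$, which is $O_\eta(t)$-close to $A$ in the $\mathcal C^2$ norm. We fix $f\in U$ with $\eps>0$ until further notice.

\begin{lemma}\label{lemma_linear}
Let $D$ be a regular graph of slope at most $t$, with configuration $X$ of size $\sigma$. Let $\vp$ be a branch of length $N\leq T$. Then $f^N(D)$ contains a graph $D^\vp$ of slope at most $t$, centred over
\[
a'=A_f^N(a+z),\qquad z=z^\vp+O_\eta(t\sigma).
\]
Its admissible pair is $O_\eta(t)$-close to $(\tau^Nv,b')$. Its defining function is $\alpha^N\psi^\vp+O_\eta(t\sigma)$ in the $\mathcal C^1$ norm. If $D^\vp$ is regular, its noise is $\alpha^N\xi_{N+j}+O_\eta(t\sigma)$ for $j<T$.
\end{lemma}

\begin{proof}
From the chart $\omega_j$ to the chart $\omega_{j+1}$, the map $f$ reads
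\[
(u,y)\mapsto\Big(A_f(u)+\alpha^{j+1}\xi_j(y)+O_\eta\big(\eps(|u|+\delta)\big),\ p_{\tau^jv}(y)+O_\eta(|u|+\delta)\Big).
\]
Follow the point $(\psi(y),y)$, for $y\in\vp(5B')$. Let $e_j$ be the base coordinate of its $j$-th image minus that of $A_f^j(a)$. Then
\[
e_{j+1}=(\alpha+O_\eta(t))e_j+\alpha^{j+1}\xi_j(p^j(y))+O_\eta(t\eps).
\]
Since $\eps\leq\eta^{-q}\sigma$ by \eqref{eq_noise}, we get $e_N=\alpha^N\theta_N(y)+O_\eta(t\sigma)$. The fibre coordinate of the $N$-th image is $p^N(y)+O_\eta(t)$. We invert it over $4B'$, recentre the chart, and apply Cauchy's estimates. The new slope is at most $t/8+O_\eta(\eps+t\sigma)\leq t$. The last assertion follows from the formula for the noise.
\end{proof}

Let $\Delta(D)\subset\T$ be the disc of centre $a$ and radius $C_1\sigma$. We call a graph $D$ \emph{safe} if it is regular, has slope at most $t$, satisfies $V\geq c_*\sigma$, and if for some $M$
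\[
\dist\big(A_f^j(\Delta(D)),S\big)\geq\eta\ \ (0\leq j\leq M),\qquad\sigma|(A_f^M)'(a)|\geq\sqrt\eta.
\]
The least such $M$ is its \emph{horizon}. Since $\eta^q\eps\leq\sigma=O_\eta(t)$, the horizon is greater than $3T$, and it is bounded above in terms of $\eta$ and $\eps$.

\begin{lemma}\label{lemma_game}
Let $D$ be safe, with horizon $M$. There are two branches, of lengths $N_i\leq T$, whose graphs $D_i$ are safe and satisfy $\Delta(D_i)\subset A_f^{N_i}(\Delta(D))$. Moreover, the two sets $E_i:=A_f^{M-N_i}(\Delta(D_i))$ are at distance at least $\eta^{3/4}$.
\end{lemma}

\begin{proof}
Take the three branches of Theorem \ref{teo_steer} and their graphs $D_i$. They are regular because $M>3T$. Lemma \ref{lemma_linear} controls their configurations up to a relative error $O_\eta(t)$, apart from the noise of index $j\geq T$. By \eqref{eq_tail}, this noise does not affect the size, and it changes $V/\sigma$ by $O(\eta)$. Hence $V\geq c_*\sigma$ holds for $D_i$, and the size of $D_i$ is $(1+O_\eta(t))m^{N_i}\sigma(X_i)$.

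The diameters of the sets $A_f^j(\Delta(D))$ grow geometrically up to $O(\sqrt\eta)$, and $A_f''=O_\eta(t)$. So the iterates $A_f^j$, $j\leq M$, have distortion $1+O_\eta(t)$ on $\Delta(D)$. The inclusions follow. Put $\sigma_M:=\sigma|(A_f^M)'(a)|\in[\sqrt\eta,2m\sqrt\eta]$. The three sets $E_i$ lie in a set of diameter $O(\sqrt\eta)$, and their mutual distances are at least $\theta\sigma_M/2\geq\eta^{7/10}/2$.

Let $n$ be the least integer with $m^n\geq2\eta^{-1/5}$. By \eqref{eq_lattice}, the set $A^{-n}S$ is $c\eta^{1/5}$-separated. So at most one of its points is within $\sqrt\eta$ of $E_1\cup E_2\cup E_3$, and two of the $E_i$ are at distance at least $\eta^{7/10}/4$ from $A^{-n}S$. For these two and for $j\leq n$, the set $A^j(E_i)$ is at distance at least $2\eta$ from $S$. Thus $A_f^j(E_i)$ is at distance at least $\eta$ from $S$. Finally, $\sigma(X_i)\geq\eta^{1/5}\sigma$ shows that $D_i$ reaches its horizon by time $M+n-N_i$.
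\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_general}]
By Lemma \ref{lemma_start}(2) and the implicit function theorem, $D_0$ continues to a postcritical graph $D_0(f')$ depending holomorphically on $f'\in U$. After recentring, $D_0(f)$ is safe. Indeed, its noise is negligible compared with its slope, so $V\geq c_*\sigma$. Up to its horizon, the images of $\Delta(D_0(f))$ stay $O(\sqrt\eta)$-close to the orbit of $a_*$. Lemma \ref{lemma_game} now gives an infinite binary tree of safe graphs with root $D_0(f)$.

To each node attach the box $\{|u|<\rho\}\times3B$. It embeds in $\P^2$, and by compactness and continuity of the equilibrium measure, the concentric box of half the size meets $J_2(f)$. Consider an edge given by a branch $\vp$ of length $N\leq T$. For every $f'\in U$, it yields an inverse branch of $f'^N$ on the box of the child, holomorphic in $f'$, of the form
\[
(u,y)\mapsto\big(\alpha^{-N}u+O_\eta(t),\ \vp(y)+O_\eta(\rho)\big).
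\]
Its image lies in a uniformly compact part of the box of the parent. These maps contract the Kobayashi metrics uniformly. So along each infinite path of the tree their compositions converge, uniformly on $U$, to a holomorphic map $x\colon U\to\P^2$. By construction $x(f)\in D_0(f)$.

We claim that for some path the relation $x(f')\in D_0(f')$ does not hold on all of $U$. Suppose otherwise. Choose a node reached after $n$ iterations, with horizon $M$. Choose two paths that separate at this node, and let $x,\tilde x$ be the corresponding maps. We compare the orbits of $x(f_0)$ and $\tilde x(f_0)$ under $f_0$.

These orbits pass through the boxes of their paths, and the discs $\Delta$ are nested along each path. Hence at time $n+M$ their projections to $\T$ are within $\rho+O_\eta(t)$ of $E_1$ and $E_2$ respectively. They are thus at distance at least $\eta$.

On the other hand, for $f_0$ the composed inverse branch up to the chosen node has the form
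\[
(u,y)\mapsto(\alpha^{-n}u+\mathrm{const},\,Y(u,y)),\qquad|\partial_yY|\leq m^{-3n/2},\quad|\partial_uY|=O_\eta(m^{-n}).
\]
The last bound follows from the chain rule by summing a geometric series. Let $u,\tilde u$ be the base coordinates of the two orbits at time $n$. Both initial points lie on $D_0(f_0)$, whose slope is at most $t$. Therefore
\[
m^{-n}|u-\tilde u|\leq t\big(O_\eta(m^{-n})|u-\tilde u|+6r\,m^{-3n/2}\big),
\]
and $|u-\tilde u|=O(m^{-n/2})$. At time $n+M$ the distance is then $O(m^{M-n/2})$. As $M$ is bounded independently of the node, this is a contradiction for large $n$. The claim follows.

Choose such a path, and a small disc in $U$ through $f$ on which the relation holds only at $f$. A subsequence of the boxes along the path contains a common open set that meets $J_2(f)$. Lemma \ref{lemma_criterion} gives $f\in\Bif$. Maps with $\eps>0$ are dense in $U$, and $\Bif$ is closed and invariant under conjugacy. So $\Bif$ contains a neighbourhood of $f_0$.
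\end{proof}

\section{An open set with continuous Julia set}\label{s_open}

The notation of this section is independent of the previous ones. We use a blender near a weakly repelling fixed point, as in \cite{Du1}. The new point is to send all the non-expanding dynamics into it.

Let $q_c(z):=z^d+c$. Consider the parameter at which $q_c$ has a fixed point of multiplier $i$, and let $\beta(c)$ be the continuation of this point. The critical point is active there. Apply Montel's theorem with $\infty$ and two preimages of $\beta(c)$. We find a nearby parameter $c_0$ and an integer $n_0$ such that
\[
\Phi(c):=q_c^{n_0}(0)-\beta(c)
\]
has an isolated zero at $c_0$. The critical point of $q_{c_0}$ is strictly preperiodic. So $\beta(c_0)$ is repelling, and we may assume that its multiplier is within $1/100$ of $i$.

Choose a small disc $W_1$ centred at $\beta(c_0)$ on which $1<\rho_-\leq|q_c'|\leq\rho_+$, with $\rho_-\geq\rho_+^{1-1/(2d)}$. Choose $r_1>0$ such that $\Phi\neq0$ on $|c-c_0|=r_1$, and such that an inverse branch of $q_c$ maps $\overline{W_1}$ into $W_1$ for $|c-c_0|\leq r_1$.

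\begin{lemma}\label{lemma_ifs}
For small $\eps>0$ there are $c_\eps$ close to $c_0$, a small disc $N$ centred at $0$ and an open set $Q\Subset W_1$ such that the maps $q_\pm:=q_{c_\eps}\pm\eps$ satisfy:
\begin{enumerate}
\item $q_+^{n_0}(\overline N)\subset Q$, and each point of $\overline Q$ is sent into $Q$ by one of the four maps $q_\pm\circ q_\pm$;
\item the derivative is unbounded along every bounded orbit $z_{n+1}=q_\pm(z_n)$ that avoids $N$, for any sequence of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rouch\'e's theorem there is $c_\eps\to c_0$ with $q_+^{n_0}(0)=\beta(c_\eps)$. In the coordinate $\zeta=(z-\beta(c_\eps))/\eps$, let $Q$ be the square $\{|\mathrm{Re}\,\zeta|,|\mathrm{Im}\,\zeta|<2\}$. On it, the four maps are within $1/2$ of $-\zeta\pm1\pm i$. So (1) holds for $N=\{|z|^d<c\eps\}$, with $c>0$ small and independent of $\eps$.

Let $W$ be a small disc around $0$. The constants $c',c'',C$ below depend neither on $W$ nor on $\eps$. If $z_0\in W\setminus N$, then $|z_{n_0}-\beta(c_\eps)|\leq C|z_0|^d$. As long as the orbit then stays in $W_1$, we have $|z_{n_0+n}-\beta(c_\eps)|\leq C\rho_+^n|z_0|^d$. If it never leaves $W_1$, we are done. If it leaves at time $n_0+n$, the derivative over this excursion is at least
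\[
c'|z_0|^{d-1}\rho_-^n\geq c''|z_0|^{-1/2}.
\]

The map $q_{c_0}$ expands its orbifold metric. The density of this metric is bounded below on the Julia set, and bounded above near $0$. So any orbit segment in the Julia set that ends near $0$ has derivative at least some fixed $c_1>0$. By Ma\~n\'e's theorem \cite{Ma}, the orbits in the Julia set that avoid $W$ form a hyperbolic set. Hence there is $n_1$ such that all their segments of length $n_1$ have derivative greater than $3$, and the same holds for any segment of that length in the Julia set outside $W$.

As $\eps\to0$, bounded orbits of $q_\pm$ approach this Julia set. So for small $\eps$, their segments of length $n_1$ outside $W$ have derivative at least $2$. Their segments of length at most $n_1$ ending in $W$ have derivative at least $c_1/2$. It follows that any segment ending at its first visit to $W$ has derivative at least $c_1/2$. If $W$ is small, an excursion followed by the next return to $W$ multiplies the derivative by at least $2$. An orbit that eventually avoids $W$ also has unbounded derivative. This proves (2).
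\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_open}]
Fix a small $\eps$. Let $P$ be the polynomial of degree less than $d$ equal to $\eps$ at $1$ and to $-\eps$ at the other $d$-th roots of unity. On $\C\times\C^{k-1}$ consider
\[
f_c(z,w):=\big(z^d+\nu z^2+c+P(w_1),\ \kappa(w_1^d-1),\dots,\kappa(w_{k-1}^d-1)\big).
\]
Here $\kappa$ is large, $\nu=0$ if $d=2$, and $\nu\neq0$ is very small if $d\geq3$. These maps extend to $\P^k$. Let $f$ be close to $f_*:=f_{c_\eps}$ in $\Hc_d(\P^k)$.

Put $\mathbf D:=D(0,2)^{k-1}$ and $\mathbf V:=D(0,R)\times\mathbf D$, for a fixed large $R$. Then $f^{-1}(\overline{\mathbf V})\subset\mathbf V$. So $K(f):=\bigcap_nf^{-n}(\overline{\mathbf V})$ contains $J_k(f)$ and is upper semicontinuous. On $f^{-1}(\overline{\mathbf V})$, the $z$-component of $f$ is as close as we wish to $q_\pm(z)$.

Let $E(f)$ be the set of points of $K(f)$ whose orbit avoids $N\times\mathbf D$. By Lemma \ref{lemma_ifs}(2), compactness, and the triangular form of $Df_*$, this set is uniformly expanding, uniformly in $f$. For $f_*$, its points have bounded orbits and unbounded derivative in the $z$-direction. They therefore lie in the Julia sets of the fibres, hence in $J_k(f_*)$ by \cite[Corollary 1.2]{DT}. By semicontinuity, each point of $E(f)$ is close to $J_k(f)$. Pulling back by the contracting inverse branches along its orbit gives $E(f)\subset J_k(f)$.

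Consider graphs $z=\psi(w)$ over $\mathbf D$, of slope at most $\kappa^{-1/2}$, that meet $\overline{\mathbf V}$. The image of such a graph contains one graph of the same slope bound for each of the $d^{k-1}$ branches in $w$. Let $\mathcal K(f)\subset E(f)$ be the set of points whose orbit stays in $W_1\times\mathbf D$. By Lemma \ref{lemma_ifs}(1), we can choose branches so that a graph meeting $N\times\mathbf D$ enters $Q\times\mathbf D$ after $n_0$ steps, and returns there every two steps. Such a graph therefore meets $f^{-n_0}(\mathcal K(f))\subset J_k(f)$.

Let $x\in K(f)$. If an iterate of $x$ lies in $E(f)$, then $x\in J_k(f)$. Otherwise $f^n(x)\in N\times\mathbf D$ for infinitely many $n$. At these times, an exponentially small piece of the graph $\{z=z(x)\}$ around $x$ is mapped onto a graph meeting $N\times\mathbf D$. So again $x\in J_k(f)$. Thus $J_k(f)=K(f)$, and this set is both lower and upper semicontinuous.

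It remains to find bifurcations. Let $U$ be a small connected neighbourhood of $\{f_c:|c-c_0|\leq r_1\}$ in $\Hc_d(\P^k)$. For maps in $U$, the critical set contains a graph close to $\{z=0\}$ near $w=(1,\dots,1)$. Applying $n_0$ times the branch near $(1,\dots,1)$ gives a postcritical graph $\Sigma$ over $\mathbf D$, which depends holomorphically on the map. The $d^{k-1}$ inverse branches of $W_1\times\mathbf D$ into itself exist on all of $U$, so the points of $\mathcal K$ move holomorphically over $U$.

For $f$ near $f_*$ we have just seen that $\Sigma(f)$ meets $\mathcal K(f)$. For $f_c$ with $|c-c_0|=r_1$, these two sets are $O(\eps)$-close to $\{z=q_c^{n_0}(0)\}$ and $\{z=\beta(c)\}$ respectively, so they are disjoint. Hence no intersection persists on $U$. Lemma \ref{lemma_criterion}, with $W=W_1\times\mathbf D$, shows that every $f$ near $f_*$ belongs to $\Bif$.
\end{proof}

\appendix
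\section{Proof of Theorem \ref{teo_steer}}

We return to the notation of Section \ref{s_maps}. Let $\Lambda\geq2$ bound the spherical derivative of $g$, and the derivatives of the $p_v$ on $\{|y|\leq R\}$. The first lemma says that a holomorphic function cannot cancel a lacunary series.

\begin{lemma}\label{lemma_gap}
Let $O'=D(y_0,s)$ meet $J_v$, with $O:=D(y_0,3s)\subset3B$. There are $\kappa>0$ and $n_0$ such that, if $\sigma(X)\leq1$ and $Z$ is constant on $J_v\cap O$, then
\[
\|\xi_n\|\leq\exp(-\kappa d^n)\quad\text{for }n\geq n_0.
\]
If $O'=B$, the constants depend only on $f_0$. In that case we also have $\|\psi^\vp\|\leq\exp(-\kappa d^n)$ for every inverse branch $\vp\colon5B'\to\overline B$ of $p^n$ with $(\tau^nv,b')$ admissible and $n\geq n_0$.
\end{lemma}

\begin{proof}
Write $G=G_v$. For $y'\in J_{\tau^nv}$, the function $d^{-n}\log|p^n-y'|$ is at most $G+O(d^{-n})$. Its average over $y'$ with respect to $\mu_{\tau^nv}$ is $G+O(d^{-n})$. So we can choose $y_n\in J_{\tau^nv}$, not a critical value of $p^n$, such that
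\[
\big\|d^{-n}\log|p^n-y_n|-G\big\|_{L^1(O)}=O(d^{-n}).
\]

Let $H_n:=\sum_{j\geq n}\xi_j\circ p^{j-n}_{\tau^nv}$, a function on $K_{\tau^nv}$. On $J_v\cap O$ we have $\theta_n+H_n\circ p^n=c$, a constant. The zeros of $p^n-y_n$ are simple and lie in $J_v$. Therefore
\[
k_n:=\frac{\theta_n-c+H_n(y_n)}{p^n-y_n}
\]
is holomorphic on $O$. Since $\deg\xi_j\leq d-1$, the numerator is $O(\exp((d-1)d^{n-1}G))$. Hence $d^{-n}\log|k_n|\leq-G/d$ up to an error $O(d^{-n})$ in $L^1(O)$. For $y\in O'$, the disc $D(y,2s)$ contains $O'$, and $\int_{O'}G>0$. The submean inequality gives $|k_n|=O(\exp(-\kappa d^n))$ on $O'$, for some $\kappa>0$.

It follows that $H_n$ is constant on $p^n(J_v\cap O')$ up to $O(\exp(-\kappa d^n))$. The same then holds for $\xi_n=H_n-H_{n+1}\circ p_{\tau^nv}$. This set has measure at least $\mu_v(O')$, and $\xi_n(0)=0$. So \eqref{eq_two} gives the first estimate, after decreasing $\kappa$. For $O'=B$ the constants are uniform, since admissible pairs form a compact set.

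Finally, $\theta_n\circ\vp$ is uniformly bounded on $5B'$ and equals $c-H_n$ on $J_{\tau^nv}\cap B'$. The last estimate follows from the first, \eqref{eq_two} and Cauchy's estimates.
\end{proof}

The second lemma says that the noise of actual perturbations never decays that fast, unless it stops.

\begin{lemma}\label{lemma_dichotomy}
Let $X$ be a limit of configurations of regular graphs, each divided by its size, with $\eta\to0$. Then either $\xi_j=0$ for all large $j$, or there is $c>0$ such that $\|\xi_j\|\geq c\Lambda^{-j}$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Let $w_n\in\P^1$ be the base points of the graphs, and assume $w_n\to w$. Let $\xi^{(n)}$ be the polynomials $\xi$, normalized to have norm $1$, and assume $\xi^{(n)}\to\xi^\infty$. For such a polynomial, write $|\xi|([v]):=\|\xi(v,\cdot)\|$ for unit $v$. Differentiating $\Theta\circ A^{j+1}=g^{j+1}\circ\Theta$, we see that the $j$-th normalized noise term has norm comparable to
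\begin{equation}\label{eq_size}
c_n\,|\xi^{(n)}|(g^jw_n)\,\big/\,|(g^{j+1})'(w_n)|.
\end{equation}
Here $c_n>0$ does not depend on $j$, and the constants of comparison are uniform. Recall that all critical points of $g$ are strictly preperiodic and all its cycles are repelling.

Suppose first that $w$ is not preperiodic. Its orbit contains no critical point, and it does not converge to the finite zero set of $|\xi^\infty|$. So $|\xi^\infty|(g^jw)$ is bounded below for infinitely many $j$. In particular $(c_n)$ is bounded, and we may assume that it converges. If the limit is $0$, the limit noise vanishes. Otherwise \eqref{eq_size} gives the lower bound.

Suppose now that $g^{j_1}w$ has period $l$ and multiplier $\mu$, and consider the indices $j=j_1+il$. Take an affine coordinate centred at $g^{j_1}w$, and let $t_n$ be the coordinate of $g^{j_1}w_n$. For fixed $i$ we have $g^jw_n=t_n(\mu^i+o(1))$. So \eqref{eq_size} is comparable to
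\[
|\mu|^{-i}\,\|P_n(\mu^i+o(1))\|,
\]
where $P_n$ is a vector-valued polynomial of degree less than $2d$, obtained by rescaling $\xi^{(n)}$. The noise is bounded for $0\leq i<2d$, so $(P_n)$ is bounded, and we may assume $P_n\to P$. If $P=0$, the limit noise vanishes at these indices. If not, its norm is at least $c|\mu|^{-i}\geq c\Lambda^{-j}$ for large $i$. We conclude by treating each residue class modulo $l$.
\end{proof}

A \emph{chain} is a sequence of configurations $X_0,X_1,\dots$, each a descendant of the previous one by a short branch. Let $n_i$ be the total length from $X_0$ to $X_i$, and let $\psi_i$ be the function of $X_i$. We have
\[
\|\psi_{i+1}\|\leq\tfrac18\gamma^{n_i-n_{i+1}}\|\psi_i\|+C\gamma^{-n_i}\sigma(X_0).
\]
So there is a constant $C_2\geq1$ such that
\begin{equation}\label{eq_chain}
\sigma(X_i)\leq C_2\gamma^{-n_i}\sigma(X_0).
\end{equation}

Put $\Omega:=4\gamma^2\Lambda^2$. Fix $\ell\geq\max(N_0,n_0)$ with $4^\ell>C_2$ and $\exp(-\kappa d^\ell)<\Omega^{-\ell}$, where $\kappa,n_0$ are the uniform constants of Lemma \ref{lemma_gap}. Call $X$ \emph{persistent} if, for some $j\in[\ell,\ell+N_0]$, either $\|\xi_j\|>\Omega^{-\ell}\sigma(X)$, or some branch of length $j$ has $\|\psi^\vp\|>\Omega^{-\ell}\sigma(X)$.

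By Lemma \ref{lemma_gap}, $V$ does not vanish on the closure of the set of persistent configurations of size $1$. This closure is compact, so there is $c_1>0$ such that
\begin{equation}\label{eq_persistent}
V(X)\geq c_1\sigma(X)>0\quad\text{for every persistent }X.
\end{equation}

\begin{lemma}\label{lemma_return}
Let $X$ be as in Lemma \ref{lemma_dichotomy}, with $V(X)>0$. Let $O\subset B$ be an open set meeting $J_v$. Then $Z$ is not constant on $J_v\cap O$. Moreover, there are branches with image in $O$ whose descendants are persistent, with arbitrarily large length and arbitrarily small size.
\end{lemma}

\begin{proof}
Suppose first that the noise is eventually zero. Then $Z$ is the restriction of a non-constant holomorphic function $\theta_N$ on $3B$. As $J_v$ is perfect, the first assertion follows. We shrink $O$ so that $\theta_N'$ does not vanish on $\overline O$. If the noise is not eventually zero, the first assertion follows from Lemmas \ref{lemma_gap} and \ref{lemma_dichotomy}.

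Take a branch with image in $O$, and continue it by an infinite chain $(X_i)$. We count the lengths $n_i$ and the indices of the noise from $X$. Let $\mathsf M(n)$ be the supremum of the numbers $\gamma^j\|\xi_j\|$ for $j\geq n$ and $\gamma^{n_i}\|\psi_i\|$ for $n_i\geq n$. It is finite by \eqref{eq_chain}, and $\sigma(X_i)\leq\gamma^{-n_i}\mathsf M(n_i)$.

We have $\mathsf M(n)\geq c\Lambda^{-n}$ for infinitely many $n$. If the noise is eventually zero, this holds because a branch of length $n$ has derivative at least $\Lambda^{-n}$. Otherwise it follows from Lemma \ref{lemma_dichotomy}.

Suppose that no $X_i$ with $i$ large is persistent. Each large $j$ satisfies $j-n_i\in[\ell,\ell+N_0]$ for some $i$. So for large $n$
\[
\mathsf M(n)\leq\gamma^{2\ell}\Omega^{-\ell}\,\mathsf M(n-2\ell)=(2\Lambda)^{-2\ell}\,\mathsf M(n-2\ell).
\]
This gives $\mathsf M(n)=O((2\Lambda)^{-n})$, a contradiction. Thus infinitely many $X_i$ are persistent, and their sizes tend to $0$ by \eqref{eq_chain}.
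\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_steer}]
Let $c_*\leq c_1/6$. Suppose that the statement fails for configurations $X_n$, with $\eta_n\to0$. Normalize them to have size $1$, and assume that $X_n\to X$. Then $V(X)\geq c_*$.

By Lemma \ref{lemma_return}, there are three points $y_i\in J_v\cap B$ and a number $\theta>0$ with $|Z(y_i)-Z(y_j)|\geq3\theta$ for $i\neq j$. Apply the lemma again to small neighbourhoods of the $y_i$. We get branches $\vp_i$, of lengths $N_i$, with persistent descendants $Y_i$, such that
\[
|z^{\vp_i}-Z(y_i)|\leq\theta/2,\qquad\max(\sigma(Y_i),\gamma^{-N_i})\leq\frac{\theta}{200C_1C_2}.
\]
The first bound can be achieved because the image of $\vp_i$ contains a point $y\in J_v$ close to $y_i$, and $z^{\vp_i}-Z(y)=O(\sigma(Y_i))$.

These branches persist for $X_n$. Fix $i$, write $Y=Y_i$, and let $Y_n\to Y$ be the corresponding descendants of $X_n$. Since $\sigma(X_n)=1$, we have $\limsup\sigma(Y_n)\leq\max(\sigma(Y),\gamma^{-N_i})$. For large $n$ we also have $\sigma(Y_n)\geq\sigma(Y)/2$. After passing to a subsequence, one of the following two cases holds for all $n$.

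\emph{First case: $\sigma(Y_n)\leq2\sigma(Y)$.} By \eqref{eq_persistent} and the continuity of $V$, we have $V(Y_n)\geq(c_1/3)\sigma(Y_n)$ for large $n$. We keep the branch $\vp_i$ and put $Y_n':=Y_n$.

\emph{Second case: $\sigma(Y_n)>2\sigma(Y)$.} The slopes converge, and so does each term of the noise. Denote the noise of $Y_n$ by $(\xi_j)$. Then $\sigma(Y_n)=\gamma^{J}\|\xi_{J}\|$ for an index $J=J_n\to\infty$. By \eqref{eq_noise} and \eqref{eq_tail}, applied at the base point of $Y_n$, we have $J<T/2$. Follow a chain from $Y_n$ until its length $n'$ satisfies $J-n'\in[\ell,\ell+N_0]$. Call $Y'_n$ the configuration reached. By \eqref{eq_chain},
\[
\|\xi_J\|\leq\sigma(Y_n')\leq C_2\gamma^{J-n'}\|\xi_J\|<\Omega^\ell\|\xi_J\|.
\]
So $Y_n'$ is persistent, and $V(Y_n')\geq c_1\sigma(Y_n')$. Moreover
\[
\gamma^{-T/2}\sigma(Y_n)\leq\sigma(Y_n')\leq C_2\sigma(Y_n),
\]
and the additional displacement is at most $C_1\sigma(Y_n)/3$.

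In both cases, for large $n$, the configuration $Y'_n$ is a descendant of $X_n$ by a branch of length at most $N_i+T/2\leq T$. It satisfies $V(Y_n')\geq2c_*\sigma(Y_n')$. By \eqref{eq_tail}, its size lies between $c\eta_n^{1/10}\geq\eta_n^{1/5}$ and $\theta/(100C_1)$. Its displacement is within $\theta$ of $Z(y_i)$. Since $\theta\geq\eta_n^{1/5}$ for large $n$, the three descendants so obtained satisfy the conclusion of the theorem. This contradicts the choice of $X_n$.
\end{proof}

\end{document}
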